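\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{tikz}
\newcommand{\ID}{\operatorname{id}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Perfect tilings by equilateral triangles]{A short proof that perfect tilings of convex sets by equilateral triangles have arbitrarily small tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Richter and Wirth proved that if two or more pairwise incongruent equilateral triangles tile a convex subset of the plane, then their sizes have infimum zero. We give a short, self-contained proof. One descent handles all convex sets at once, and the inequality of arithmetic and geometric means replaces the recurrent random walk of the earlier proofs.
\end{abstract}

\maketitle


\section{Introduction and main result}

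\emph{How small must the pieces be when a convex set is cut into equilateral triangles, no two of them congruent?} For the whole plane, Nandakumar asked whether their sizes can stay above a positive constant (see \cite[Problem~1]{pach2019}).

Triangles are understood to be closed. A family $\mathcal{T}$ of equilateral triangles, the \emph{tiles}, is a \emph{tiling} of $C \subseteq \mathbb{R}^2$ if its union is $C$ and no two tiles have a common interior point. The \emph{size} $|T|$ of a tile $T$ is its side length, and $\mathcal{T}$ is \emph{perfect} if no size occurs twice. Two tiles \emph{share a side} if some segment is a full side of both. This cannot happen in a perfect tiling.

Non-trivial finite perfect tilings were ruled out by Tutte \cite{tutte1948} for the equilateral triangle, and by Buchman \cite{buchman1981} and Tuza \cite{tuza1991} for all convex polygons. The plane does have perfect tilings \cite{richter2012}, but by a theorem of Scherer \cite{scherer1983} none of them has a smallest tile. Richter and Wirth obtained a common strengthening of the negative results.

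\begin{theorem}[{\cite[Theorem~2]{richter2020}}]\label{thm_main}
Let $\mathcal{T}$ be a perfect tiling of a convex set $C \subseteq \mathbb{R}^2$ by at least two equilateral triangles. Then $\inf_{T \in \mathcal{T}} |T|=0$.
\end{theorem}

Pach and Tardos \cite{pach2019} proved the case $C=\mathbb{R}^2$ independently. Both proofs use a descent, an idea that goes back to Scherer, to determine the combinatorial type of a hypothetical counterexample. The sizes of certain tiles then form a positive harmonic function on a lattice, which is constant because the associated random walk is recurrent. In \cite{richter2020}, sets other than the plane need separate arguments, among them a discussion of five types of polygons.

We keep the idea of a descent and the mean value identity of \cite{pach2019,richter2020}, and simplify the proof in three ways.
\begin{itemize}
\item The descent is applied directly to one implication between adjacent sides of a tile (Lemma~\ref{lem_descent}). It involves only points where a vertex meets the inside of a side. Hence neither the shape of $C$, nor its boundary, nor points where six tiles meet need any discussion.
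\item The global combinatorial type is not needed. It is enough that three maps between tiles commute, and this is seen by going around a single tile (Lemma~\ref{lem_maps}).
\item Recurrence, Markov chains and martingales are replaced by three finite sums and the inequality $jk \le (j+k)^2/4$ (Lemma~\ref{lem_mean}).
\end{itemize}
The proof of Theorem~\ref{thm_main} uses no result from the literature. The sources of individual ideas are named where they occur.

One further paragraph gives the classification that accompanies Theorem~\ref{thm_main} in both earlier papers. Identify $\mathbb{R}^2$ with $\mathbb{C}$ and put $\zeta=e^{\pi \mathrm{i}/3}$. For $0<\alpha\le\frac12$, take the triangle $\Delta$ with vertices $0,1,\zeta$ and the two equilateral triangles below it with sides $[0,\alpha]$ and $[\alpha,1]$. Their translates by the lattice $(\zeta-\alpha)(\mathbb{Z}+\zeta^2\mathbb{Z})$ form the periodic tiling $\mathcal{P}_\alpha$ of the plane drawn in \cite[Figure~1]{richter2020}.

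\begin{theorem}[{\cite[Theorem~4]{richter2020}; cf.\ \cite[Theorem~3]{pach2019}}]\label{thm_periodic}
Suppose that at least two equilateral triangles tile a convex set, that their sizes are bounded away from zero, and that no two of them share a side. Then the tiling is similar to some $\mathcal{P}_\alpha$.
\end{theorem}


\section{Proofs}

Throughout, $\mathcal{T}$ is a tiling of a convex set $C$ by at least two equilateral triangles, \emph{all of size at least $\delta>0$ and no two sharing a side}. We shall find two tiles of equal size.


\subsection{Junctions}

An \emph{inner point} of a segment is any of its points other than the endpoints. A \emph{junction} is a point that is a vertex of one tile and an inner point of a side of another.

\begin{lemma}\label{lem_junction}
Junctions exist. Each junction lies in exactly four tiles, whose angles at that point are $\pi,\frac{\pi}{3},\frac{\pi}{3},\frac{\pi}{3}$.
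\end{lemma}

\begin{proof}
A tile that meets a disc of radius $r$ contains an equilateral triangle of size $\delta$ inside the concentric disc of radius $r+\delta$. Comparing areas, as in \cite{richter2020}, we see that each disc meets only finitely many tiles. So at every interior point of $C$ the angles of the tiles containing it add up to $2\pi$.

The two tiles that define a junction cover an angle of $\pi+\frac{\pi}{3}$ there. By convexity the junction is interior to $C$, and the remaining angle can only be filled by two angles of $\frac{\pi}{3}$.

For existence, take a tile $T$. As $C \ne T$, some point of $C$ lies strictly beyond the line through a side $S$ of $T$, so all inner points of $S$ are interior to $C$. Choose one that is not a vertex of any tile. The angles there are $\pi,\pi$, so $S$ overlaps a collinear side $S'$ of another tile. Since $S \ne S'$, an endpoint of one of these segments is an inner point of the other.
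\end{proof}

We call the tile with angle $\pi$ the \emph{base} at the junction. The other three are, in order, a \emph{wing}, the \emph{middle tile} and another \emph{wing} (Figure~\ref{fig_descent}, left). Each wing has one side along the base and one along the middle tile.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[xscale=.36,yscale=.6235]
\fill[black!15] (-5.5,0) rectangle (6.5,1.2);
\draw (-5.5,0) -- (6.5,0)
  (0,0) -- (-3.5,-3.5) -- (3.5,-3.5) -- cycle
  (-4,0) -- (-2,-2)
  (5,0) -- (2.5,-2.5);
\draw (.3,.6) node {base}
  (-2,-.6) node {\small wing}
  (2.5,-.7) node {\small wing}
  (0,-2.6) node {\small middle};

\begin{scope}[shift={(19,0)}]
\fill[black!15] (-3,0) rectangle (3,1.2);
\draw (-8,0) -- (3,0)
  (0,0) -- (-4,-4) -- (-8,0)
  (0,0) -- (2,-2) -- (-2,-2) -- (-.6,-3.4) -- (-3.4,-3.4);
\draw (0,0) node[above] {$x$}
  (-8,0) node[above] {$z$}
  (-4,-4) node[left] {$y$}
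  (-2,-1.9) node[left] {$w$}
  (2,-2) node[right] {$u$}
  (-4.3,-1.1) node {$A$}
  (0,-1.35) node {$M$}
  (-2,-2.95) node {\small $N$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{The four tiles at a junction, and the step of the descent.}
\label{fig_descent}
\end{figure}


\subsection{The descent}

A side $[x,y]$ of a tile $A$ \emph{continues at $y$} if $y$ is an inner point of a collinear side of another tile. Equivalently, $y$ is a junction, $A$ is a wing there, and $[x,y]$ is its side along the base. This term is taken from \cite{pach2019}. The cyclic pattern in the next lemma also appears, for tilings of the plane, in the proofs of \cite[Theorem~7]{kupavskii2018} and \cite[Lemma~9]{pach2019}.

\begin{lemma}\label{lem_descent}
Let $A=\triangle xyz$ be a tile. If $[z,x]$ continues at $x$, then $[x,y]$ continues at $y$.
\end{lemma}

\begin{proof}
Call a tile \emph{bad} if this implication fails for some labelling of its vertices. Suppose that it fails for $A=\triangle xyz$. Then $A$ is a wing at $x$, and the middle tile $M=\triangle xwu$ at $x$ has a side $[x,w]$ on the ray from $x$ through $y$ (Figure~\ref{fig_descent}, right). We have $w \ne y$, since no side is shared. Nor is $w$ beyond $y$, since $[x,y]$ does not continue at $y$. Thus $w$ is a junction with base $A$ and wing $M$. The other wing $N$ at $w$ has a side running from $w$ towards $y$, and this side cannot pass $y$ either. Therefore
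\[
|M| \le |A|-|N| \le |A|-\delta.
\]

Now go around $M$. The side $[x,w]$ continues at $w$. The side $[u,x]$ does not continue at $x$, because $M$ is not a wing at $x$. So $M$ is bad, whether or not $[w,u]$ continues at $u$. Every bad tile thus yields another that is smaller by at least $\delta$, which is impossible.
\end{proof}

\begin{corollary}\label{cor_cycle}
Let $x$ be a junction with base $B$, and let $[z,x]$ and $[x,z']$ be the sides of its two wings along $B$.

{\bf (a)} If $A=\triangle xyz$ is the wing with side $[z,x]$, then $y$ and $z$ are junctions too, and the middle tiles at $x,y,z$ are the bases at $y,z,x$, respectively.

{\bf (b)} $B$ is the middle tile at $z$ and at $z'$. In particular, $[z,z']$ is a side of $B$, and $|B|$ is the sum of the sizes of the two wings at $x$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem_descent}, $[x,y]$ continues at $y$, and then $[y,z]$ continues at $z$. This shows that \emph{any tile that is a wing at one vertex is a wing at all three}.

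Let $M$ be the middle tile at $x$, with side $[x,w]$ on the ray from $x$ through $y$. If $w$ were an inner point of $[x,y]$, then $M$ would be a wing at $w$ but not at $x$. Since also $w \ne y$, the point $y$ is an inner point of $[x,w]$, so $M$ is the base at $y$. Permuting $x,y,z$ cyclically gives (a). Applying (a) to both wings gives (b).
\end{proof}


\subsection{Three commuting maps}

Let $T$ be the middle tile at a junction $x$. By Corollary~\ref{cor_cycle}(a), both sides of $T$ through $x$ contain a junction with base $T$. By Corollary~\ref{cor_cycle}(b) for these two junctions, $T$ is the middle tile at its other two vertices as well, and the same reasoning applies there. Hence (Figure~\ref{fig_maps}):
\begin{itemize}
\item[$(\ast)$] $T$ is the middle tile at each of its vertices. Each side of $T$ is divided by a junction into two segments, and each segment is a side of a wing at the vertex of $T$ where it ends.
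\end{itemize}

Rotate the plane so that some middle tile points upwards, with a horizontal lower side, and let $\mathcal{M} \ne \emptyset$ be the set of all middle tiles that do so. For $T \in \mathcal{M}$, let $aT$, $bT$ and $cT$ be the bases at the top, left and right vertex of $T$. They are middle tiles by Corollary~\ref{cor_cycle}(b). At each vertex of $T$, the side of the base is parallel to the opposite side of $T$, and its line separates the base from $T$. So the three bases point upwards, and we have maps $a,b,c:\mathcal{M} \to \mathcal{M}$.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[xscale=.25,yscale=.433]
\filldraw[fill=black!15] (0,0) -- (4,0) -- (2,-2) -- cycle;
\filldraw[fill=black!15] (4,0) -- (10,0) -- (7,-3) -- cycle;
\filldraw[fill=black!15] (10,0) -- (8,2) -- (12,2) -- cycle;
\filldraw[fill=black!15] (8,2) -- (5,5) -- (11,5) -- cycle;
\filldraw[fill=black!15] (5,5) -- (1,5) -- (3,3) -- cycle;
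\filldraw[fill=black!15] (3,3) -- (-3,3) -- (0,0) -- cycle;
\draw (0,0) -- (10,0) -- (5,5) -- cycle
  (1,5) -- (11,5) -- (6,10) -- cycle
  (-8,-2) -- (2,-2) -- (-3,3) -- cycle
  (7,-3) -- (17,-3) -- (12,2) -- cycle
  (8,2) -- (18,2) -- (13,7) -- cycle;
\draw (4.6,1.6) node {$T$}
  (6,6.7) node {\small $T'=aT$}
  (-3,-.3) node {$bT$}
  (12,-1.3) node {$cT$}
  (13.2,3.6) node {$T''$}
  (8,3.9) node {$A$}
  (5,5) node[above] {$x$}
  (8,1.8) node[left] {$y$}
  (11,5.2) node[above] {$z$};
\end{tikzpicture}
\end{center}
\caption{A middle tile $T$ with its six wings (grey), and the cycle $T,T',T''$ around the wing $A$.}
\label{fig_maps}
\end{figure}

\begin{lemma}\label{lem_maps}
The maps $a,b,c$ commute, $abc=\ID$, and
\begin{equation}\label{eq_mean}
3|T|=|aT|+|bT|+|cT| \quad\text{for all } T \in \mathcal{M}.
\end{equation}
\end{lemma}

\begin{proof}
By $(\ast)$, the perimeter $3|T|$ is the total size of the six wings at the vertices of $T$. Grouping them by vertices and using Corollary~\ref{cor_cycle}(b) gives \eqref{eq_mean}.

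Let $x$ be any vertex of $T$, let $T'$ be the base at $x$, and let $z$ be either endpoint of the side of $T'$ through $x$. By Corollary~\ref{cor_cycle}, $[z,x]$ is a side of a wing $A=\triangle xyz$, the base $T''$ at $z$ is the middle tile at $y$, and the base at $y$ is $T$. Each step of the cycle $T \mapsto T' \mapsto T'' \mapsto T$ applies one of $a,b,c$, and these three maps correspond to the three possible directions of the side of the base at the junction used. At $x,z,y$ these are the directions of the three sides of $A$, so each map is applied exactly once.

The three choices of $x$ and the two choices of $z$ produce all six orders. Hence the product of $a,b,c$ in any order is the identity. In particular $ab=(bac)ab=ba(cab)=ba$, and likewise for the other pairs.
\end{proof}


\subsection{The mean value identity forces equality}

The next lemma is a classical Liouville property of Choquet--Deny type \cite{choquet1960}. Our computation is a finite, explicit form of the approach to such results through exchangeability, for which see \cite{alzaid1987,rao1991}.

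\begin{lemma}\label{lem_mean}
Let $a,b,c$ be commuting maps of a set $X$ into itself with $abc=\ID$. If $f:X \to (0,\infty)$ satisfies $3f(x)=f(ax)+f(bx)+f(cx)$ for all $x \in X$, then $f(ax)=f(bx)=f(cx)=f(x)$ for all $x \in X$.
\end{lemma}

\begin{proof}
Iterating the hypothesis gives, for all $y \in X$ and $m \ge 0$,
\begin{equation}\label{eq_iterate}
f(y)=\sum_{i+j+k=m} \frac{m!}{3^m\,i!\,j!\,k!}\, f(a^ib^jc^ky),
\end{equation}
where $i,j,k$ are non-negative integers. Fix $x$, scale $f$ so that $f(x)=1$, and let $n \ge 3$. The terms of \eqref{eq_iterate} for $(y,m)=(x,n)$ are positive weights of sum $1$ on the triples with $i+j+k=n$. Write $\langle\,\cdot\,\rangle$ for the average with these weights. Cancelling $i$, respectively $ijk$, against the factorials and using \eqref{eq_iterate} for $(ax,n-1)$ and for $(abcx,n-3)$, we get
\[
\langle i \rangle=\frac{n}{3}\,f(ax), \qquad
\langle ijk \rangle=\frac{n(n-1)(n-2)}{27}\,f(abcx)=\frac{n(n-1)(n-2)}{27}.
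\]
Put $t=3i/n \in [0,3]$, so that $\langle t \rangle=f(ax)$. From $jk \le (n-i)^2/4$ we obtain
\[
\frac{27\,ijk}{n^3} \le \frac{t(3-t)^2}{4} = 1-\frac{(t-1)^2(4-t)}{4} \le 1-\frac{(t-1)^2}{4}.
\]
Taking averages,
\[
\big(f(ax)-1\big)^2=\langle t-1 \rangle^2 \le \big\langle (t-1)^2 \big\rangle \le 4\left(1-\frac{(n-1)(n-2)}{n^2}\right) < \frac{12}{n}.
\]
As $n$ is arbitrary, $f(ax)=1=f(x)$. The same holds for $b$ and $c$ by symmetry.
\end{proof}


\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
If the infimum were positive, the perfect tiling $\mathcal{T}$ would satisfy the assumptions of this section. Take $T \in \mathcal{M}$. Lemmas~\ref{lem_maps} and~\ref{lem_mean}, with $f$ the size, give $|aT|=|T|$. But $aT$ and $T$ are distinct, being the base and the middle tile at one junction. This contradicts perfectness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_periodic}]
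After a similarity, $\Delta \in \mathcal{M}$ and its side $[0,1]$ is divided at a point $\alpha \le \frac12$. By Lemmas~\ref{lem_maps} and~\ref{lem_mean}, the bases at all six junctions on the boundary of $\Delta$ have size $1$. By Corollary~\ref{cor_cycle}(b), any two consecutive segments in $(\ast)$ therefore have total length $1$. Counterclockwise from $0$, their lengths alternate between $\alpha$ and $1-\alpha$. So the left wing at $\zeta$ has size $\alpha$. Consequently $a\Delta=\Delta+(\zeta-\alpha)$, and the lower side of $a\Delta$, hence its whole boundary, is divided like that of $\Delta$. Rotating this argument gives the same for $b\Delta$ and $c\Delta$, with the vectors $\zeta^2(\zeta-\alpha)$ and $\zeta^4(\zeta-\alpha)$. The three vectors add up to zero, so by iteration $\mathcal{T}$ contains every lattice translate of $\Delta$ together with the two wings below it. Thus $\mathcal{P}_\alpha \subseteq \mathcal{T}$, and equality holds because $\mathcal{P}_\alpha$ covers the plane.
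\end{proof}


\end{document}
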